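\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.78,vscale=0.82]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{nntheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uA}{\underline{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\glob}{\mathrm{glob}}
\newcommand{\simp}{\mathrm{simp}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\num}{\mathrm{num}}
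\newcommand{\all}{\mathrm{all}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\kTop}{\mathbf{kTop}}
\newcommand{\Man}{\mathbf{Man}}

\begin{document}
\title{A Comparison Theorem and a Cocycle Model\\ for Arbitrary Topological Groups and Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a version of the Comparison Theorem of Wagemann and Wockel for all topological groups and all coefficient modules, without assuming compact generation, paracompactness or local contractibility. The cohomology that it characterizes is the sheaf cohomology of the simplicial classifying space. We show that this is always computed by an explicit subcomplex of the bar complex, consisting of the cochains that remain continuous near the identity after shuffling with any fixed chain. The same model works for smooth cochains on Lie groups of any dimension. The shuffle condition is needed: contrary to published statements, locally continuous cohomology differs from Segal--Mitchison cohomology already for the circle group. For finite-dimensional Lie groups we give a range of degrees in which the condition can be dropped.
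\end{abstract}

\noindent\textbf{MSC:} 22E41 (primary), 20J06, 55N30 (secondary)\\
\textbf{Keywords:} cohomology of topological groups, locally smooth cochain, shuffle product, numerable cover

\section*{Introduction}

A cohomology class of an abstract group can always be written down as a function $G^n\to A$. For a topological group, the cohomology with the best formal properties is defined by sheaves, and it is no longer clear which functions represent its classes. This article answers that question for every topological group and every module.

The sheaf-theoretic groups $H^n_\simp(G,A)$ go back to \cite{Wig73,Del74}; see also \cite{Fla08} and, for their relation to condensed cohomology, \cite{Bri25}. For compactly generated $G$ and locally contractible $A$ there are also the groups $H^n_\SM(G,A)$ of Segal and Mitchison \cite{Seg70}. The Comparison Theorem of Wagemann and Wockel \cite[Thm.~4.5]{WW} characterizes $H_\SM$ as the only $\delta$-functor on locally contractible modules that starts with the invariants and agrees on contractible modules with the cohomology $H_\glob$ of continuous cochains. They verify these axioms for $H_\simp$ when all powers of $G$ are paracompact. As a cocycle model they propose the cohomology $H_\loc$ of cochains that are continuous near the identity. Their verification of the axioms for $H_\loc$ rests on the main theorem of \cite{FW}, to which we give counterexamples below. Their Comparison Theorem itself is not affected.

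Other cocycle models are available under restrictions. For second countable locally compact $G$, measurable cochains compute $H_\simp$ for several large classes of Polish modules, but not for all of them \cite{Wig73}, \cite[Thm.~E]{AM}. Austin's semi-layered cochains compute $H_\SM$ for locally contractible modules, under a paracompactness assumption \cite{Aus11}. In degree two, Neeb describes the extensions of a non-connected Lie group by imposing one further condition on locally smooth cocycles \cite[Def.~I.1]{Nee07}. Our model extends his condition to all degrees.

We proceed as follows. In Section~\ref{sec:str} we call $f\colon G^n\to A$ \emph{strongly continuous} if, for each $p\le n$ and each $\sigma\in G^p$, the function
\[
 G^{n-p}\to A,\qquad \tau\mapsto f(\tau*\sigma)
\]
is continuous near the identity. Here $*$ is the shuffle product, twisted by conjugation. These cochains form a complex with cohomology $H^n_\str(G,A)$. We also introduce \emph{concrete} $G$-modules, which are abstract modules together with a specification of the maps into them that count as continuous. Every topological module is concrete. Section~\ref{sec:simp} proves that $H_\str\cong H_\simp$. Section~\ref{sec:num} proves that $H_\simp\cong H_\glob$ for contractible coefficients, even though sheaves of continuous functions need not be acyclic on spaces that are not paracompact \cite{Sch13}. These two results lead in Section~\ref{sec:comp} to the main theorem.

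\begin{nntheorem}[Comparison Theorem]
Let $G$ be any topological group. On the category of all concrete $G$-modules there is, up to isomorphism, a unique $\delta$-functor $(H^n)_{n\ge0}$ with
\begin{enumerate}
\item $H^0(A)=A^G$,
\item $H^n(A)\cong H^n_\glob(G,A)$ for contractible $A$.
\end{enumerate}
It is given both by $H_\str$ and by $H_\simp$. In particular,
\[
 H^n_\str(G,A)\cong H^n_\simp(G,A)
\]
for every topological $G$-module $A$ and every $n$. This last isomorphism also holds for all groups and modules in compactly generated spaces and, with smooth cochains, for all Lie groups and smooth modules.
\end{nntheorem}

Uniqueness follows by the argument of \cite{Seg70,WW}. The new content lies in the cocycle model and in the validity of the second axiom for all $G$. Passing to concrete modules has a reason: on the category of all topological modules, the two axioms do not determine the $\delta$-functor (Remark~\ref{rem:nonunique}).

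Section~\ref{sec:ex} returns to locally continuous cochains. We show that $H^3_\loc(\R/\Z,\R)\ne0$, whereas $H^3_\SM(\R/\Z,\R)=0$. If $G$ is an $m$-connected finite-dimensional Lie group, then $H^n_\str(G,A)\to H^n_\loc(G,A)$ is bijective for $n\le m+2$, which covers the string classes of \cite{WW}. For connected $G$ it is bijective for all $n$ and $A$ exactly when $G$ is contractible. The last section contains the proof of a combinatorial lemma and uses only the definitions.

\section*{Conventions}

The group $G$ is a group in one of three categories: $\Top$ (all topological spaces), $\kTop$ (compactly generated Hausdorff spaces) or $\Man$ (smooth manifolds modeled on locally convex spaces). Products and morphisms are those of the chosen category. A \emph{topological group} is a group in $\Top$. Finite-dimensional Lie groups are second countable. We write $\cS$ for the full subcategory on the open subsets of the powers $G^n$, $n\ge0$, and $\be=(e,\dots,e)\in G^n$.

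Chains and cochains are not normalized. A $\delta$-functor is a sequence of functors to abelian groups with natural long exact sequences, as in \cite[Def.~6.1]{WW}. None of the results that we use from \cite{WW} depends on \cite{FW}.

\section{Strongly continuous and strongly smooth cohomology}\label{sec:str}

We first fix the coefficients and then define the cochains. To treat the continuous and the smooth case together, we use the word ``regular'' for both. Our coefficients are concrete sheaves in the sense familiar from diffeology (cf.\ \cite{BH11}).

\begin{definition}
A \emph{concrete $G$-module} is an abstract $G$-module $A$ together with a group $\uA(U)$ of maps $U\to A$ for each $U\in\cS$, called \emph{regular}, such that:
\begin{itemize}
\item constant maps are regular, and locally regular maps are regular;
\item the composite of a morphism $U'\to U$ with a regular map $U\to A$ is regular;
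\item $u\mapsto g(u).a(u)$ is regular if $g\colon U\to G$ is a morphism and $a$ is regular.
\end{itemize}
Morphisms of concrete modules are module homomorphisms that preserve regular maps. A sequence $A\to B\to C$ is \emph{short exact} if it gives a short exact sequence of sheaves on every $U\in\cS$.
\end{definition}

\begin{remark}\label{rem:quot}
A module in $\Top$, $\kTop$ or $\Man$ is concrete, with the continuous (respectively smooth) maps as regular maps. Extensions of such modules that have a local section are short exact.

Call an injective morphism $A\to B$ an \emph{embedding} if every $A$-valued map that is regular as a map to $B$ is regular as a map to $A$. An embedding gives a short exact sequence $A\to B\to B/A$, where the regular maps to $B/A$ are those that locally have regular lifts.
\end{remark}

A \emph{word} of length $|\sigma|=p$ is an element $\sigma=[g_1|\cdots|g_p]$ of $G^p$. We identify it with the simplex $(e,g_1,g_1g_2,\dots,g_1\cdots g_p)$ of the simplicial group $EG_\bullet=G^{\bullet+1}$. For $y\in G$, let $\sigma^y$ be the word with letters $y^{-1}g_iy$.

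\begin{definition}
Let $\nabla$ be the Eilenberg--Mac\,Lane shuffle map \cite{EM53}. For chains $t,t'$ on $EG_\bullet$, let $t*t'$ be the image of $\nabla(t\otimes t')$ under the multiplication $EG_\bullet\times EG_\bullet\to EG_\bullet$. This product is associative and is a chain map. It restricts to the free abelian group $R=\bigoplus_pR_p$ on all words, and makes $R$ a graded ring whose unit is the empty word $\emptyset$.
\end{definition}

Explicitly, $[x_1|\cdots|x_q]*[g_1|\cdots|g_p]$ is the signed sum of all interleavings of the two words, where a letter $x_i$ that is preceded by exactly $g_1,\dots,g_j$ is replaced by $(g_1\cdots g_j)^{-1}x_i(g_1\cdots g_j)$. Such twisted shuffles already occur in \cite{HS53}.

\begin{definition}
A function $f\colon G^n\to A$, extended additively to $R_n$, is \emph{strongly regular} if for each $0\le p\le n$ and each $\sigma\in G^p$ the function $\tau\mapsto f(\tau*\sigma)$ is regular on a neighborhood of $\be\in G^{n-p}$. The neighborhood may depend on $\sigma$. We denote the group of these functions by $C^n_\str(G,A)$. By Lemma~\ref{lem:double} they form a subcomplex of the bar complex, and we denote its cohomology by $H^n_\str(G,A)$.
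\end{definition}

\begin{remark}
Write $C^n_\glob(G,A)$ for the regular cochains and $C^n_\loc(G,A)$ for those that are regular near $\be$. Then $C_\glob\subseteq C_\str\subseteq C_\loc$, the second inclusion being the case $\sigma=\emptyset$. In degrees $0$ and $1$ we have $C_\str=C_\loc$. In degree $2$ the additional requirement is that
\[
 x\mapsto f([x]*[g])=f(x,g)-f(g,g^{-1}xg)
\]
be regular near $e$ for every $g$. This is Neeb's condition.
\end{remark}

\section{Comparison with simplicial group cohomology}\label{sec:simp}

The sheaves $\uA$ on the spaces $G^n$ form a sheaf on the simplicial space $BG_\bullet$, with the zeroth coface twisted by the action. Its cohomology is $H^n_\simp(G,A)$ \cite[Sect.~2]{WW}. It can be computed as the total cohomology of the global sections of any resolution that is flasque on each $G^n$ \cite[5.2.3]{Del74}. We will construct a double complex that receives quasi-isomorphisms both from such a resolution and from $C_\str(G,A)$. In this section $G$ is a group in any of the three categories and $A$ is a concrete module.

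\begin{definition}\label{def:K}
A statement about words $\tau_m,\dots,\tau_0$ of fixed lengths holds \emph{eventually} if it holds for all $\tau_0$, all $\tau_1$ in a neighborhood of $\be$ depending on $\tau_0$, all $\tau_2$ in a neighborhood of $\be$ depending on $\tau_0$ and $\tau_1$, and so on.

For $k\ge0$ and $q=(q_{k+1},\dots,q_0)$ consider the functions
\[
 \Phi\colon G^{q_{k+1}}\times\dots\times G^{q_0}\to A
\]
such that, eventually in $\tau_k,\dots,\tau_0$, the function $\Phi(\,\cdot\,,\tau_k,\dots,\tau_0)$ is regular near $\be$. Let $K^k_q$ be the group of these functions modulo those that vanish eventually. Let $K^{k,n}$ be the sum of the $K^k_q$ with $\sum q_i=n$. We extend all functions multilinearly to $R$.
\end{definition}

The group $K^k_q$ arises from the stalk of $\uA$ at $\be\in G^{q_{k+1}}$ by repeatedly taking products and filtered colimits. It is therefore an exact functor of $A$.

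Let $a=(a_{k+1},\dots,a_0)\in G^{k+2}$ act on tuples $t=(t_{k+1},\dots,t_0)$ of simplices of $EG_\bullet$ by
\begin{equation}\label{eq:action}
 t_i\mapsto a_it_ia_{i-1}^{-1},\qquad a_{-1}:=e.
\end{equation}
This action is free and commutes with the simplicial operators in each variable. Each orbit contains exactly one tuple of words. Hence each function $\Phi$ on tuples of words extends uniquely to a function on tuples of simplices with $\Phi(a\cdot t)=a_{k+1}.\Phi(t)$. These equivariant functions form a $(k+2)$-fold cosimplicial abelian group. Let $d$ be its total differential, with the usual signs, and put
\begin{align}
 (\delta\Phi)(\tau_{k+2},\dots,\tau_0)&=\sum_{i=0}^{k+1}(-1)^i\,\Phi(\tau_{k+2},\dots,\tau_{i+1}*\tau_i,\dots,\tau_0),\label{eq:delta}\\
 (jf)(\tau_1,\tau_0)&=f(\tau_1*\tau_0).\notag
\end{align}

\begin{lemma}\label{lem:double}
The cosimplicial operators and $\delta$ are well defined on the groups $K^k_q$, and $(K^{k,n},\delta,d)$ is a double complex with commuting differentials. Moreover, $C_\str(G,A)$ is a subcomplex of the bar complex, and $j\colon C^\bullet_\str(G,A)\to K^{0,\bullet}$ is a chain map with $\delta j=0$.
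\end{lemma}

\begin{proof}
In terms of words, each coface or codegeneracy in the $i$-th variable other than the zeroth coface is precomposition with a morphism that preserves $\be$. The zeroth coface sends $\Phi$ to
\[
 (\tau_{k+1},\dots,[y|\tau_i'],\dots,\tau_0)\mapsto y.\Phi(\tau_{k+1}^y,\dots,\tau_{i+1}^y,\tau_i',\tau_{i-1},\dots,\tau_0).
\]
The letter $y$ is fixed before the neighborhoods for $\tau_{i+1},\dots,\tau_{k+1}$ are chosen. So all these operators preserve eventual vanishing and the regularity condition. For $i=k+1$ this uses the third axiom of a concrete module.

Each term of $\tau_{i+1}*\tau_i$ has the form $\pm w(\tau_{i+1},\tau_i)$ for a morphism $w$ with $w(\be,\be)=\be$. If $W$ is an open neighborhood of $\be$, then $w(\be,\tau_i)\in W$ for $\tau_i$ near $\be$. For each such $\tau_i$, the morphism $w(\,\cdot\,,\tau_i)$ maps a neighborhood of $\be$ into $W$. Thus the summands of \eqref{eq:delta} with $i\ge1$ preserve both conditions. So does the summand $i=0$, because the rightmost argument of $\Phi$ is unrestricted.

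Associativity of $*$ gives $\delta^2=0$ and $\delta j=0$. When applied to arbitrary simplices, the formulas for $\delta$ and $j$ preserve equivariance. Since $*$ is a chain map, they commute with $d$. Finally, $f$ is strongly regular exactly if $jf$ satisfies the regularity condition of Definition~\ref{def:K}, and this condition is preserved by $d$.
\end{proof}

\begin{proposition}\label{prop:godement}
There is a natural isomorphism $H^n(\Tot K)\cong H^n_\simp(G,A)$.
\end{proposition}

\begin{proof}
For a sheaf $F$ put $TF(V)=\prod_{x\in V}F_x$. Godement's cosimplicial resolution $F\to T^{\bullet+1}F$ is flasque and functorial \cite[Appendice]{God58}. Hence the double complex $L^{k,n}=\Gamma(G^n,T^{k+1}\uA)$ computes $H_\simp(G,A)$.

An element of $L^{k,n}$ is represented by a function $f(x_{k+1},\dots,x_0)$ of $k+2$ points of $G^n$. Here $x_0$ is arbitrary, each $x_i$ with $i\geq 1$ ranges over a neighborhood of $x_{i-1}$ that depends on $x_0,\dots,x_{i-1}$, and $f$ is regular in $x_{k+1}$. Two functions represent the same element if they agree after these neighborhoods have been shrunk. The differential $L^{k,n}\to L^{k+1,n}$ is the alternating sum of the omissions of $x_0,\dots,x_{k+1}$ from $(x_{k+2},\dots,x_0)$. To describe the cosimplicial structure in $n$, extend $f$ to tuples of simplices of $EG_\bullet$ by
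\[
 f(a_{k+1}x_{k+1},\dots,a_0x_0)=a_{k+1}.f(x_{k+1},\dots,x_0),
\]
and apply the simplicial operators to all variables at once.

Now substitute $x_i=t_it_{i-1}\cdots t_0$, with products taken in the group $EG_n$. This substitution is simplicial, preserves tuples of words, and turns \eqref{eq:action} into $x_i\mapsto a_ix_i$. For a fixed word $x_{i-1}$, the map $t_i\mapsto x_i$ is a homeomorphism (respectively diffeomorphism) of $G^n$ taking $\be$ to $x_{i-1}$. So it identifies $L^{k,\bullet}$ with the diagonal $K^k_{(\bullet,\dots,\bullet)}$. Omitting $x_i$ becomes replacing the pair $t_{i+1},t_i$ by $t_{i+1}t_i$.

By the Eilenberg--Zilber theorem \cite[2.9]{DP61}, the dual of the iterated shuffle map is a quasi-isomorphism $\nabla^*\colon L^{k,\bullet}\to K^{k,\bullet}$ for every $k$. Since $\nabla$ is natural and associative, $\nabla^*$ takes the operation $t_{i+1}t_i$ to the operation $\tau_{i+1}*\tau_i$. It is thus a morphism of first quadrant double complexes, and hence a quasi-isomorphism of the total complexes.
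\end{proof}

Setting the leftmost variable equal to $\emptyset$ would contract the differential $\delta$, but it would destroy regularity. We therefore split the rightmost variable, by means of the following lemma. Its proof is given in Section~\ref{sec:shuffle}. Let $\mu\colon R\otimes R\to R$ be the product, and let $R$ act on $R\otimes R$ by left multiplication in the first factor.

\begin{lemma}\label{lem:split}
Fix $n$. For each word $\sigma$ with $|\sigma|\le n$, let $N_\sigma$ be a set of words that contains a neighborhood of $\be\in G^q$ for all $0\le q\le n-|\sigma|$. Then there is an additive, degree preserving map $s\colon R_{\le n}\to R\otimes R$ such that
\begin{enumerate}
\item[(a)] $\mu s=\id$;
\item[(b)] the image of $s$ lies in the span of the tensors $\tau\otimes\sigma$ with $\tau\in N_\sigma$;
\item[(c)] $s(\tau_1*\tau_0)=\tau_1*s(\tau_0)$ eventually, whenever $|\tau_1|+|\tau_0|\le n$.
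\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:rows}
For each $n$ the following sequence is exact:
\[
 0\to C^n_\str(G,A)\xrightarrow{j}K^{0,n}\xrightarrow{\delta}K^{1,n}\xrightarrow{\delta}K^{2,n}\to\cdots.
\]
\end{proposition}

\begin{proof}
The map $j$ is injective because $(jf)(\emptyset,\sigma)=f(\sigma)$. Suppose $\Phi\in K^{0,n}$ and $\delta\Phi=0$, and put $f=\Phi(\emptyset,\,\cdot\,)$. Taking $\tau_2=\emptyset$ in \eqref{eq:delta} gives $f(\tau_1*\tau_0)=\Phi(\tau_1,\tau_0)$ eventually. So $f$ is strongly regular and $jf=\Phi$.

Now let $\Phi$ represent a $\delta$-cocycle in $K^{k,n}$ with $k\ge1$. The regularity of $\Phi$ and the vanishing of $\delta\Phi$ are finitely many statements that hold eventually, one for each distribution of the lengths. Choose $N_\sigma$ so that it can serve in all of them as the set of admitted $\tau_1$ when $\tau_0=\sigma$. Take $s$ from Lemma~\ref{lem:split} and put
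\[
 \Psi(\tau_k,\dots,\tau_0)=\Phi(\tau_k,\dots,\tau_1,s(\tau_0)),
\]
where $s(\tau_0)$ fills the last two arguments. By (b), $\Psi$ defines an element of $K^{k-1,n}$. By (b) and (a), we eventually have
\begin{align*}
 0&=(\delta\Phi)(\tau_{k+1},\dots,\tau_1,s(\tau_0))\\
 &=\Phi(\tau_{k+1},\dots,\tau_0)-\Phi(\tau_{k+1},\dots,\tau_2,\tau_1*s(\tau_0))
 -\sum_{i=1}^{k}(-1)^i\,\Psi(\tau_{k+1},\dots,\tau_{i+1}*\tau_i,\dots,\tau_0).
\end{align*}
By (c), the second term is eventually $-\Psi(\tau_{k+1},\dots,\tau_2,\tau_1*\tau_0)$. Hence $\Phi=\delta\Psi$.
\end{proof}

\begin{theorem}\label{thm:model}
Let $G$ be a group in $\Top$, $\kTop$ or $\Man$. Then $C^n_\str(G,\,\cdot\,)$ is an exact functor on concrete modules, and there is an isomorphism of $\delta$-functors
\[
 H^n_\str(G,A)\cong H^n_\simp(G,A).
\]
Under this isomorphism, the inclusion $C_\glob\subseteq C_\str$ induces the canonical map $H^n_\glob(G,A)\to H^n_\simp(G,A)$.
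\end{theorem}

\begin{proof}
A short exact sequence of modules gives a short exact sequence of the complexes $K^{\bullet,n}$. By Proposition~\ref{prop:rows}, its long exact sequence reduces to a short exact sequence of the groups $C^n_\str$. By Propositions~\ref{prop:godement} and~\ref{prop:rows},
\begin{equation}\label{eq:zigzag}
 C_\str(G,A)\xrightarrow{\ j\ }\Tot K\xleftarrow{\ \nabla^*}\Tot L
\end{equation}
are natural quasi-isomorphisms between exact functors of $A$, so they respect connecting homomorphisms. Finally, $\nabla^*$ sends the image in $L^{0,n}$ of a regular cochain $f$ to $jf$.
\end{proof}

\section{Numerable covers and contractible coefficients}\label{sec:num}

In this section $G$ is an arbitrary topological group. An open cover is \emph{numerable} if it has a subordinate locally finite partition of unity. The spaces $G^n$ may have covers that are not numerable. We show that these do not affect the cohomology of $BG_\bullet$.

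\begin{remark}\label{rem:topos}
The open covers and the numerable covers define two Grothendieck topologies on $\cS$. Let $\Sh_G$ and $\Sh_G^\num$ be the corresponding categories of abelian sheaves with an action of the sheaf of groups represented by $G$. Both have enough injectives, and a concrete module $A$ gives an object $\uA$ of each.

In either category $\Hom(\Z[G\times X],F)=F(X)$ for $X\in\cS$. In particular, the restriction maps of an injective object to open subsets are surjective. Let $E_\bullet\subseteq EG_\bullet$ be an open $G$-invariant simplicial subspace, so that $E_p\cong G\times B_p$ with $B_p\subseteq G^p$ open. If $F\to I^\bullet$ is an injective resolution, then the hyper-Ext groups of the chain complex $\Z[E_\bullet]$ are
\begin{equation}\label{eq:ext}
 \Ext^n(\Z[E_\bullet],F)=H^n(\Tot I^\bullet(B_\bullet)).
\end{equation}
The complex $P=\Z[EG_\bullet]$ resolves $\Z$. So in $\Sh_G$ we have $\Ext^n(\Z,F)=H^n(BG_\bullet,F)$ (cf.\ \cite{Fla08}).

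Let $F_\be^p$ be the stalk of $F$ at $\be\in G^p$. This is an exact functor on both categories, and $F_\be^\bullet$ is a complex under the bar differential. We call an object \emph{discrete} if its underlying sheaf is constant. Discrete objects correspond to abstract $G$-modules with open stabilizers, and are closed under kernels, cokernels and direct sums.
\end{remark}

We use complexes of small simplices, as in van Est's work on local groups \cite{Est62}. For a continuous left-invariant pseudometric $\rho$ on $G$, let $E^\rho_p\subseteq G^{p+1}$ consist of the tuples that lie in some open $\rho$-ball of radius $1$. Put $P^\rho=\Z[E^\rho_\bullet]$. The pseudometrics $\rho$ form a directed set. By the Birkhoff--Kakutani construction, their unit balls around $e$ form a neighborhood basis.

\begin{lemma}\label{lem:small}
The following hold in $\Sh_G$ and in $\Sh_G^\num$.
\begin{enumerate}
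\item[(a)] The homology sheaf $H_i(P^\rho)$ is discrete. Its value is the $i$-th homology group of the simplicial set underlying $E^\rho_\bullet$.
\item[(b)] $\varinjlim_\rho\Ext^n(P^\rho,F)=H^n(F_\be^\bullet)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complex $P^\rho$ is the sheafification of $X\mapsto\Z[\Hom_\cS(X,E^\rho_\bullet)]$. For nonempty $X$, evaluation at a point is a retraction onto the subcomplex spanned by the constant maps. It therefore suffices to show that each cycle $z$ is homologous to a constant cycle on the members of a numerable cover of $X$.

The cycle $z$ is a finite combination of simplices $(v_0,\dots,v_i)$ whose vertices are continuous maps $X\to G$. The maximum of $\rho(v(x),v(y))$ over all these vertices $v$ is a continuous pseudometric on $X$. For $x\in X$ choose a ball $V_x$ around $x$ for this pseudometric, so small that for each simplex of $z$ the set $v_0(V_x)\cup\dots\cup v_i(V_x)$ lies in a single open $\rho$-ball of radius $1$. Over $V_x$ the prisms
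\[
 \sum_l(-1)^l\,(v_0(x),\dots,v_l(x),v_l,\dots,v_i)
\]
lie in $E^\rho_{i+1}$ and give a homology between $z$ and the constant cycle $z(x)$. The cover $(V_x)$ is numerable because pseudometric spaces are paracompact.

(b) The sets $B_p$ that belong to the $E^\rho_p$ form a neighborhood basis of $\be$ in the product topology. Take the colimit in \eqref{eq:ext} and use that stalks are exact.
\end{proof}

\begin{lemma}\label{lem:phantom}
Let $N\in\Sh_G^\num$ satisfy $N_\be^p=0$ for all $p$. Then $\Ext^n(M,N)=0$ for all $n$ and all discrete $M$.
\end{lemma}

\begin{proof}
Assume that the claim holds in degrees below $n$ for all discrete $M$; this is trivial for $n=0$. First let $M=\Z[G/H]$ for an open subgroup $H$, and let $c\in\Ext^n(M,N)$. If the unit ball of $\rho$ around $e$ lies in $H$, then $g\mapsto gH$ defines an epimorphism of complexes $P^\rho\to M$. By Lemma~\ref{lem:small}(b), we can choose $\rho$ so that $c$ vanishes in $\Ext^n(P^\rho,N)$. Then $c$ comes from $\Ext^{n-1}(P',N)$, where $P'=\ker(P^\rho\to M)$.

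By Lemma~\ref{lem:small}(a), the homology of $P'$ is discrete, and it lies in degrees $\ge0$. The spectral sequence
\[
 \Ext^a(H_b(P'),N)\Rightarrow\Ext^{a+b}(P',N)
\]
and the induction hypothesis give $\Ext^{n-1}(P',N)=0$. Hence $c=0$.

A general discrete $M$ is a quotient of a direct sum of modules $\Z[G/H_\alpha]$, with discrete kernel $M'$. The exact sequence
\[
 \Ext^{n-1}(M',N)\to\Ext^n(M,N)\to\prod_\alpha\Ext^n(\Z[G/H_\alpha],N)
\]
completes the induction.
\end{proof}

\begin{proposition}\label{prop:num}
For $F\in\Sh_G$, the groups $\Ext^n(\Z,F)$ formed in $\Sh_G^\num$ and in $\Sh_G$ agree.
\end{proposition}

\begin{proof}
Let $F\to I^\bullet$ be an injective resolution in $\Sh_G$. The inclusion $\Sh_G\to\Sh_G^\num$ has an exact left adjoint, so each $I^b$ remains injective. Let $N^b$ be the cohomology sheaves of $I^\bullet$ in $\Sh_G^\num$. Then $N^0=F$, and for $b\ge1$ the stalks of $N^b$ vanish. By Lemma~\ref{lem:phantom}, the spectral sequence $\Ext^a(\Z,N^b)\Rightarrow H^{a+b}(\Hom(\Z,I^\bullet))$ is concentrated in $b=0$.
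\end{proof}

\begin{definition}
A concrete module $A$ is \emph{contractible} if there is a map $h\colon[0,1]\times A\to A$ with $h(0,\,\cdot\,)=0$ and $h(1,\,\cdot\,)=\id$, such that $u\mapsto h(t(u),a(u))$ is regular whenever $t\colon U\to[0,1]$ is continuous and $a$ is regular. Contractible topological modules have this property.
\end{definition}

\begin{lemma}\label{lem:acyclic}
Let $A$ be contractible and let $\uA\to J^\bullet$ be an injective resolution in $\Sh_G^\num$. Then $H^q(X):=H^q(J^\bullet(X))$ vanishes for all $X\in\cS$ and $q\ge1$.
\end{lemma}

\begin{proof}
Let $V=\{\varphi>0\}$ and $W=\{\psi>0\}$ be cozero sets, with $\varphi,\psi\ge0$ continuous. Choose a continuous $t\colon V\cup W\to[0,1]$ that is $0$ where $\varphi/(\varphi+\psi)\le1/3$ and $1$ where $\varphi/(\varphi+\psi)\ge2/3$. The partition $(t,1-t)$ shows that $\{V,W\}$ is a numerable cover of $V\cup W$, so we have a Mayer--Vietoris sequence. For $a\in\uA(V\cap W)$, the function $h(t,a)$ extends by zero to $W$, and $a-h(t,a)$ extends by zero to $V$. Thus $\uA(V)\oplus\uA(W)\to\uA(V\cap W)$ is surjective.

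We argue by induction on $q$. The connecting map $H^{q-1}(V\cap W)\to H^q(V\cup W)$ is zero, by this surjectivity if $q=1$ and by induction otherwise. Let $c\in H^q(X)$. If $c$ vanishes on two cozero sets, it therefore vanishes on their union. It also vanishes on any disjoint union of open sets on which it vanishes, since disjoint covers are numerable.

The class $c$ vanishes on the members of some numerable cover, with partition of unity $(\varphi_i)$. We make this cover countable in the standard way. For finite nonempty sets $S$ of indices put
\[
 \psi_S=\max\Big(0,\ \min_{i\in S}\varphi_i-\max_{i\notin S}\varphi_i\Big),\qquad
 \psi_m=\sum_{|S|=m}\psi_S,\qquad r=\frac{\sum_m m\psi_m}{\sum_m\psi_m}.
\]
These functions are continuous. The sets $\{\psi_S>0\}$ with $|S|=m$ are disjoint, and each lies in a member of the cover. So $c$ vanishes on $\{\psi_m>0\}$, and then on $\{\psi_1+\dots+\psi_m>0\}$, which contains $\{r\le m\}$. The cozero sets $\{r\notin2\Z\}$ and $\{r\notin2\Z+1\}$ are disjoint unions of open sets on which $r$ is bounded, and they cover $X$. Hence $c=0$.
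\end{proof}

\begin{theorem}\label{thm:contr}
For every topological group $G$ and every contractible concrete $G$-module $A$, the canonical map $H^n_\glob(G,A)\to H^n_\simp(G,A)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:acyclic}, the map $\uA(G^\bullet)\to\Tot J^\bullet(G^\bullet)$ is a quasi-isomorphism. The target computes $H_\simp(G,A)$ by Remark~\ref{rem:topos} and Proposition~\ref{prop:num}.
\end{proof}

\section{The Comparison Theorem via concrete modules}\label{sec:comp}

In \cite{WW}, local contractibility provides a local section for Segal's embedding of a module into a contractible one. For concrete modules, Remark~\ref{rem:quot} makes such a section unnecessary. The following is Segal's construction \cite{Seg70} in this setting.

\begin{lemma}\label{lem:efface}
Let $G$ be a topological group. There is a functorial embedding $A\to E_G(A)$ of concrete modules such that $E_G(A)$ is contractible and $H^n_\glob(G,E_G(A))=0$ for $n\ge1$.
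\end{lemma}

\begin{proof}
Let $EA$ be the module of right-continuous step functions $[0,1)\to A$ with finitely many steps. Call a map to $EA$ regular if it is locally a finite sum
\[
 u\mapsto\sum_i a_i(u)\,1_{[0,t_i(u))}
\]
with $a_i$ regular and $t_i$ continuous. Then $EA$ is concrete, and $h(t,\xi)=1_{[0,t)}\xi$ contracts it. Suppose that such a sum is the constant function with value $a(u)$ for each $u$. Evaluation at a point $t\in(0,1)$ different from all $t_i(u_0)$ gives $a=\sum_{t_i(u_0)>t}a_i$ near $u_0$. So the inclusion $A\to EA$ of the constant functions is an embedding.

Let $E_G(A)$ be the group of regular maps $\xi\colon G\to EA$, with $(g.\xi)(x)=g.\xi(g^{-1}x)$. Call $U\to E_G(A)$ regular if its adjoint $U\times G\to EA$ is regular. This module is contracted pointwise by $h$. Evaluation at $e$ shows that the constant maps give an embedding $A\to E_G(A)$. A regular homogeneous cocycle $F$ of degree $n\ge1$ with values in $E_G(A)$ is the coboundary of the regular homogeneous cochain
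\[
 (g_0,\dots,g_{n-1})\mapsto\big(x\mapsto F(x,g_0,\dots,g_{n-1})(x)\big).\qedhere
\]
\end{proof}

\begin{theorem}[Comparison Theorem]\label{thm:comp}
Let $G$ be a topological group. Then $H_\str(G,\,\cdot\,)\cong H_\simp(G,\,\cdot\,)$ is a $\delta$-functor on concrete $G$-modules with
\begin{enumerate}
\item $H^0(A)=A^G$,
\item $H^n(A)\cong H^n_\glob(G,A)$ for contractible $A$.
\end{enumerate}
Any $\delta$-functor with these properties is isomorphic to it, by a unique isomorphism that is the identity in degree $0$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:model} and~\ref{thm:contr}. For the second we use the following form of Buchsbaum's criterion \cite[Thm.~6.2]{WW}. Suppose that $A\to I(A)\to U(A)$ is a functorial short exact sequence. Suppose that for each short exact sequence $A\to B\to C$, the composite $A\to I(B)$ is part of a short exact sequence $A\to I(B)\to Q$, and that the maps $I(A)\to I(B)$ and $B\to I(B)$ induce morphisms $U(A)\to Q$ and $C\to Q$. If two $\delta$-functors vanish on all $I(A)$ in positive degrees, then each isomorphism between them in degree $0$ extends uniquely to an isomorphism of $\delta$-functors.

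Take $I(A)=E_G(A)$, $U(A)=E_G(A)/A$ and $Q=E_G(B)/A$. Composites of embeddings are embeddings, so the required sequences are short exact by Remark~\ref{rem:quot}. The vanishing follows from property~2 and Lemma~\ref{lem:efface}.
\end{proof}

\begin{corollary}\label{cor:SM}
Let $G$ be a group in $\kTop$. Assume that the product topology on each $G^n$ is compactly generated, or that each power of $G$ in $\kTop$ is paracompact. Then
\[
 H^n_\str(G,A)\cong H^n_\simp(G,A)\cong H^n_\SM(G,A)
\]
for all locally contractible $G$-modules $A$ in $\kTop$.
\end{corollary}

\begin{proof}
By \cite[Thm.~4.5]{WW}, as recalled in the introduction, it suffices to check properties 1 and 2. In the first case $G$ is a topological group with the same category $\cS$, so Theorem~\ref{thm:comp} applies. In the second case use Theorem~\ref{thm:model} and the fact that $H_\simp$ has property~2 when the powers of $G$ are paracompact \cite[Prop.~2.12]{WW}.
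\end{proof}

For a group in $\kTop$ that satisfies neither assumption, the first isomorphism still holds by Theorem~\ref{thm:model}. We do not prove property~2 for such groups, because Lemma~\ref{lem:small}(b) uses the product topology.

\begin{corollary}
Let $G$ be a finite-dimensional Lie group acting smoothly and linearly on a quasi-complete locally convex space $\mathfrak a$, and let $\Gamma\subseteq\mathfrak a$ be a discrete submodule. Then strongly smooth and strongly continuous cochains with values in $\mathfrak a/\Gamma$ have the same cohomology.
\end{corollary}

\begin{proof}
For $\Gamma$ the two complexes are equal. For $\mathfrak a$ the sheaves are fine, so by Theorem~\ref{thm:model} the complexes compute the globally smooth and the globally continuous cohomology. These agree by \cite[Thm.~5.1]{HM62}. Now apply the Five Lemma.
\end{proof}

\begin{remark}\label{rem:nonunique}
Uniqueness fails on the category of all topological modules with locally split extensions, even for trivial $G$. Let $D(A)$ be the group of sequences $a_k\to0$ in $A$, modulo those for which almost all $a_k$ are joined to $0$ by paths that converge uniformly to $0$.

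The functor $D$ is exact. To see this for $A\to B\xrightarrow{\beta}C$, apply a local section $\lambda$ with $\lambda(0)=0$ and the local retraction $\id-\lambda\beta$ to sequences and paths. Moreover, $D$ vanishes on contractible $A$, by means of the paths $t\mapsto h(t,a_k)-h(t,0)$. But $D$ does not vanish on the $p$-adic integers. Adding $D$ to $H^1$, with zero connecting maps, thus gives a second $\delta$-functor with properties 1 and 2.
\end{remark}

\section{Examples and applications to locally continuous cohomology}\label{sec:ex}

We now study the map $H^n_\str(G,A)\to H^n_\loc(G,A)$. The first two examples have trivial coefficients $\R$. They show that the main theorem of \cite{FW}, and with it \cite[Prop.~1.5 and Cor.~4.8]{WW}, do not hold as stated. Both cocycles vanish near $\be$, so the examples apply to locally smooth cochains as well.

\begin{example}\label{ex:RZ}
Let $G=\R\times\Z$, and let $\varphi\colon\R\to\R$ be additive and discontinuous. The function
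\[
 f\big((x,m),(y,n)\big)=m\,\varphi(y)
\]
is biadditive, hence a cocycle, and it vanishes near $\be$. The expression $f(g,h)-f(h,g)$ does not change when a coboundary is added to $f$. For $g=(0,1)$ and $h=(y,0)$ it equals $\varphi(y)$. So the class of $f$ in $H^2_\loc(G,\R)$ has no continuous representative, and not even a strongly continuous one.
\end{example}

\begin{example}\label{ex:circle}
Let $\T=\R/\Z$, and let $\ell\colon\T\to(-\frac12,\frac12]$ be the standard lift. The quotient of $\T$ by its torsion is a nonzero rational vector space, so there is a nonzero abstract homomorphism $\varphi\colon\T\to\R$. Put
\[
 f(x,y,z)=\big(\ell(x)+\ell(y)-\ell(x+y)\big)\,\varphi(z).
\]
This is the coboundary of the abstract cochain $u(x,y)=\ell(x)\varphi(y)$, and it vanishes near $\be$. We claim that its class in $H^3_\loc(\T,\R)$ is nonzero.

Suppose that $f=db$ with $b$ continuous near $\be$. Then $v=u-b$ is a $2$-cocycle of an abelian group, so $v(x,y)-v(y,x)$ is biadditive. It therefore vanishes when $x$ has finite order. For such $x$ we also have $\varphi(x)=0$, and thus
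\[
 \ell(x)\varphi(y)=b(x,y)-b(y,x).
\]
Fix a nonzero $x$ of finite order close to $0$. Then $\varphi$ is continuous near $0$, hence continuous, hence zero. This is a contradiction.

On the other hand, $H^3_\str(\T,\R)\cong H^3_\SM(\T,\R)\cong H^3_\glob(\T,\R)=0$ by averaging. The cocycle $f$ is excluded from our complex because $f([x]*[g|h])=(\ell(g)+\ell(h)-\ell(g+h))\,\varphi(x)$.
\end{example}

The failure is governed by the homology of the space $G$. For contractible groups, compare \cite{Fuc11}.

\begin{theorem}\label{thm:loc}
Let $G$ be a finite-dimensional Lie group, regarded in $\Top$ or in $\Man$, and consider the map $\iota^n\colon H^n_\str(G,A)\to H^n_\loc(G,A)$ induced by the inclusion.
\begin{enumerate}
\item[(a)] If $G$ is $m$-connected, $m\ge-1$, then for every concrete module $A$ the map $\iota^n$ is bijective for $n\le m+2$ and injective for $n=m+3$.
\item[(b)] If $G$ is connected, then $\iota^n$ is bijective for all $n$ and $A$ if and only if $G$ is contractible. Otherwise bijectivity fails in some degree for the trivial module $\R^\delta$ of real numbers with the discrete topology.
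\end{enumerate}
\end{theorem}

\begin{proof}
Let $A^\all$ be the module $A$ with all maps declared regular. Then $C:=C_\str(G,A^\all)$ is the full bar complex. Put $Q=\underline{A^\all}/\uA\in\Sh_G$. Since $C/C_\loc=Q_\be^\bullet$, there is an exact sequence
\begin{equation}\label{eq:defect}
 0\to C_\loc/C_\str\to C/C_\str\to Q_\be^\bullet\to0.
\end{equation}
Apply \eqref{eq:zigzag} to $A$ and to $A^\all$ and take quotients. As Godement's resolution is an exact functor, this gives $H^n(C/C_\str)\cong H^n(BG_\bullet,Q)=\Ext^n(P,Q)$.

The maps in \eqref{eq:zigzag} commute with passing to germs at $\be$. On $K$ and $L$ this passage is given for $k=0$ by $\Phi\mapsto\Phi(\,\cdot\,,\emptyset)$ and $f\mapsto f(\,\cdot\,,\be)$, and for $k>0$ by zero. Hence the surjection in \eqref{eq:defect} induces the restriction map
\begin{equation}\label{eq:res}
 \Ext^n(P,Q)\to\varinjlim_\rho\Ext^n(P^\rho,Q)=H^n(Q_\be^\bullet).
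\end{equation}
Here we use Remark~\ref{rem:topos} and Lemma~\ref{lem:small} only for open covers, and in that form they hold verbatim in $\Man$.

Take for $\rho$ the large multiples of a left-invariant Riemannian distance truncated at $1$. The resulting $E^\rho_\bullet$ are cofinal. The balls of radius $1$ are strongly convex, so their nonempty finite intersections are contractible. Send each singular simplex contained in such a ball to its tuple of vertices. By the Mayer--Vietoris spectral sequence of the cover, this identifies the homology of the simplicial set $E^\rho_\bullet$ with the singular homology of $G$, compatibly with changes of $\rho$. By Lemma~\ref{lem:small}(a), the colimit in \eqref{eq:res} is thus attained at any such $\rho$. Moreover, $H_{b+1}(P/P^\rho)$ is the discrete module $\widetilde H_b(G)$, so there is a spectral sequence
\begin{equation}\label{eq:ss}
 E_2^{a,b}=\Ext^a(\widetilde H_b(G),Q)\Rightarrow\Ext^{a+b+1}(P/P^\rho,Q).
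\end{equation}
Both $H^n(C_\loc/C_\str)$ and $\Ext^n(P/P^\rho,Q)$ are extensions of the kernel of \eqref{eq:res} in degree $n$ by its cokernel in degree $n-1$. So one of them vanishes exactly if the other does.

(a) The sheaf $Q$ vanishes on the one-point space, so it receives no nonzero morphism from a constant sheaf. Thus $E_2^{a,b}=0$ unless $a\ge1$ and $b\ge m+1$. It follows that $H^n(C_\loc/C_\str)=0$ for $n\le m+2$, which is the claim.

(b) The contractible case follows from (a). Otherwise, $G$ is homotopy equivalent to a nontrivial compact connected subgroup. Then $\widetilde H_*(G;\R)\ne0$, and $H^*(BG;\R)$ is a polynomial ring with at least one generator. Let $A=\R^\delta$. The complexes $C_\str$ and $C_\loc$ are now the same in $\Top$ and in $\Man$, and we work in $\Top$.

We have $H^n_\str(G,\R^\delta)\cong H^n(BG;\R)$ by Corollary~\ref{cor:SM} and \cite[Prop.~3.3]{Seg70}. The map from this group to $H^n(C)$ factors through $H^n_\str(G,\R)\cong H^n_\glob(G,\R)$. The latter vanishes for $n>\dim G$, since it is a relative Lie algebra cohomology by van Est's theorem \cite{Est55}. So $H^*(C/C_\str)=\Ext^*(\Z,Q)$ is nonzero.

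The groups $\widetilde H_b(G)$ are finitely generated with trivial action, and the groups $\Ext^a(\Z,Q)$ are real vector spaces. Hence $E_2^{a,b}=\Hom(\widetilde H_b(G),\Ext^a(\Z,Q))$. Choose $a$ minimal with $\Ext^a(\Z,Q)\ne0$ and $b$ minimal with $\widetilde H_b(G;\R)\ne0$. The corresponding term of \eqref{eq:ss} is nonzero, and all differentials into or out of it vanish. Thus $C_\loc/C_\str$ is not acyclic.
\end{proof}

\begin{remark}
Examples~\ref{ex:RZ} and~\ref{ex:circle} show that $\iota^{m+3}$ need not be surjective for $m=-1$ and $m=0$. A compact, simple and simply connected Lie group is $2$-connected. By Theorem~\ref{thm:loc}(a), the identifications
\[
 H^3_\loc(G,U(1))\cong H^4_\loc(G,\Z)\cong H^4(BG;\Z)\cong\Z,
\]
which are used for the string classes in \cite[Sect.~5]{WW}, remain valid for such groups.
\end{remark}

\section{Supplements on the shuffle product}\label{sec:shuffle}

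It remains to prove Lemma~\ref{lem:split}. The argument is modeled on the use of the coproduct in proving that a connected Hopf algebra is free over a Hopf subalgebra \cite{MM65}. Fix $n$, and write $w'|w''$ for the concatenation of words, extended bilinearly. Call an additive map $R_{\le n}\to R\otimes R$ \emph{eventually linear} if it satisfies condition (c) of Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:extend}
Let $m\le n$, and let $\varphi\colon R_m\to R\otimes R$ be additive. Suppose that $\varphi(\tau*\sigma)=0$ eventually whenever $|\tau|\ge1$ and $|\tau|+|\sigma|=m$. Define $\widehat\varphi$ to be zero on words of length less than $m$, and put
\[
 \widehat\varphi(w'|w'')=w'*\varphi(w'')\qquad\text{for }|w''|=m.
\]
Then $\widehat\varphi$ is eventually linear.
\end{lemma}

\begin{proof}
We compare $\widehat\varphi(\tau*\sigma)$ with $\tau*\widehat\varphi(\sigma)$. Both vanish if $|\tau|+|\sigma|<m$. Otherwise, cutting off the last $m$ letters of each interleaving gives
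\[
 \tau*\sigma=\sum(-1)^{|\tau''||\sigma'|}\,(\tau'*\sigma')\,\big|\,\big((\tau'')^y*\sigma''\big).
\]
The sum runs over the decompositions $\tau=\tau'|\tau''$ and $\sigma=\sigma'|\sigma''$ with $|\tau''|+|\sigma''|=m$, and $y$ is the product of the letters of $\sigma'$.

Fix $\sigma$. For $\tau$ close enough to $\be$, the hypothesis shows that $\widehat\varphi$ kills every term with $\tau''\ne\emptyset$. If $|\sigma|<m$, no term remains, and $\widehat\varphi(\sigma)=0$ as well. If $|\sigma|\ge m$, exactly one term remains, and
\[
 \widehat\varphi(\tau*\sigma)=(\tau*\sigma')*\varphi(\sigma'')=\tau*\widehat\varphi(\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We may assume that $N_\sigma$ is open in each length. We may also assume that it is closed under inserting the letter $e$, as long as the length stays at most $n-|\sigma|$. Indeed, requiring that all such insertions of a word lie in $N_\sigma$ imposes finitely many open conditions, and $\be$ satisfies them.

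Let $Y\subseteq(R\otimes R)_{\le n}$ be the span of the tensors $\tau\otimes\sigma$ with $\tau\in N_\sigma$. It contains all $\emptyset\otimes\sigma$. The terms of $\be*\tau$ arise from $\tau$ by inserting letters $e$. By openness, we obtain for homogeneous $\xi$, in total degree at most $n$:
\begin{equation}\label{eq:stable}
 \text{if }\xi\in Y,\text{ then }\tau*\xi\in Y\text{ for all }\tau\text{ sufficiently close to }\be.
\end{equation}
Define an additive retraction $\pi\colon(R\otimes R)_{\le n}\to Y$ by
\[
 \pi(\tau\otimes\sigma)=\begin{cases}\tau\otimes\sigma&\text{if }\tau\in N_\sigma,\\ \emptyset\otimes(\tau*\sigma)&\text{otherwise.}\end{cases}
\]
It satisfies $\mu\pi=\mu$.

We construct eventually linear, degree preserving maps $s_m\colon R_{\le n}\to R\otimes R$ for $0\le m\le n$, with $\mu s_m=\id$ and $s_m(R_{\le m})\subseteq Y$. Start with $s_0(w)=w\otimes\emptyset$. Given $s_{m-1}$, put
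\[
 \varphi=(\pi-\id)\circ s_{m-1}|_{R_m}.
\]
If $|\tau|\ge1$ and $|\tau|+|\sigma|=m$, then $s_{m-1}(\sigma)\in Y$. By eventual linearity and \eqref{eq:stable}, we eventually have $s_{m-1}(\tau*\sigma)=\tau*s_{m-1}(\sigma)\in Y$, and hence $\varphi(\tau*\sigma)=0$. By Lemma~\ref{lem:extend}, the map $s_m=s_{m-1}+\widehat\varphi$ is eventually linear.

Since $\mu\varphi=0$ and $\mu$ is left $R$-linear, we have $\mu\widehat\varphi=0$, so $\mu s_m=\id$. Finally, $s_m$ equals $s_{m-1}$ in degrees below $m$ and $\pi s_{m-1}$ in degree $m$, so $s_m(R_{\le m})\subseteq Y$. The map $s=s_n$ satisfies (a), (b) and (c).
\end{proof}

\end{document}
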